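\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HS}{H_0^{\mathrm{S}}}
\newcommand{\CHom}{C^{\mathrm{Hom}}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
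\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\title[Local monodromy and the homological characteristic class]{Local monodromy and the homological characteristic class of a motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin, Sun and Yang attach to a constructible motivic spectrum a characteristic class in Suslin homology. We prove that over any perfect field, with the exponential characteristic inverted, this class is determined by the local monodromy of the $\ell$-adic realization. In characteristic zero we show that the zero-dimensional Chern-Schwartz-MacPherson transformation does not lift to Suslin homology, contrary to an earlier claim, and we find the largest quotient in which their class does lift it. The obstruction is generated by the numbers $n^n$. In positive characteristic we define the boundary characteristic class of a motive without resolution of singularities, and prove that it is the opposite of the Kato-Saito Swan class of the \'etale realization, as they conjectured.
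\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
MacPherson's theorem (\cite{Mac}) attaches Chern classes to constructible functions, compatibly with proper push-forwards. In characteristic $0$, Aluffi (\cite{Alu}) removed the properness assumption by passing to the limit $lCH_*(X)$ of the Chow groups of all compactifications of $X$. In dimension zero this gives a transformation
\begin{align}
lC^{SM}_0:\Cons(-)\to lCH_0(-)
\end{align}
which is natural for all morphisms. Its target receives a map from a finer invariant, the \emph{Suslin homology} $\HS(X)=\operatorname{coker}(\Cor(\A^1,X)\to Z_0(X))$.

\subsection{}
Let $k$ be a perfect field of exponential characteristic $p$. Building on \cite{Ols} and \cite{JY}, Jin, Sun and Yang (\cite{JSY}) construct a \emph{homological characteristic class}
\begin{align}
\CHom_X:K_0(\SH_c(X))\to\HS(X)[1/p]
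\end{align}
which takes $f_!$ to $f_*$. In characteristic $0$ the class $\CHom_X(\one_X)$ lifts that of Aluffi; see \cite{Azo} for a related construction. Their Theorem 1.10 asserts that in characteristic $0$ one obtains in this way a natural transformation $\Cons\to\HS$. In positive characteristic they define a \emph{boundary characteristic class} when smooth compactifications are cofinal, and conjecture that it is the opposite of the Swan class of \cite{KS}.

Both statements concern one question: how much of a motive does its characteristic class see? Our first result holds in every characteristic. Fix a prime $\ell\ne p$ and write $\rho$ for the $\ell$-adic realization. If $X$ is a compactification of a connected scheme $V$, a \textbf{local loop} at a geometric point $x$ of $X$ is an element of $\pi_1(V)$, up to conjugacy, which comes from $V\times_XX_{(x)}$. Let $K_0^{\mathrm{geo}}(X)$ be the image of $K_0(\SH_c(X))$ in $K_0(D^b_c(X,\Q_\ell))$, viewed as a functor through $f_!$.

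\begin{theorem}[see Theorem~\ref{th:formula} and Corollary~\ref{cor:factor}]
\label{th:A}
Let $k$ be a perfect field.
\begin{enumerate}
\item Let $V$ be smooth and connected, with a compactification $X$, and let $K,K'\in\SH_c(V)$ be dualizable. If every local loop has the same trace on $\rho(K)$ and on $\rho(K')$, then $\CHom_V(K)=\CHom_V(K')$.
\item There is a unique natural transformation $K_0^{\mathrm{geo}}(-)\to\HS(-)[1/p]$ of functors on all separated $k$-schemes of finite type which sends $[\rho(K)]$ to $\CHom(K)$.
\end{enumerate}
\end{theorem}

No conservativity of the realization is assumed, and no prime other than $p$ is inverted.

\subsection{}
It turns out that the class also sees \emph{tame} monodromy. As a result \cite[Thm. 1.10]{JSY} does not hold as stated. The step that fails is the factorization through the rank function in the proof of \cite[Thm. 4.25]{JSY}; the construction of $\CHom$ is not affected. We determine the defect exactly. Put
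\begin{align}
\label{eq:R}
R(X)=\big\langle\, W(n^n)-W(1)\ :\ W\in\Cor(\Gm,X),\ n\geqslant1\,\big\rangle\subset\HS(X).
\end{align}

\begin{theorem}[see Proposition~\ref{prop:no} and Theorem~\ref{th:zero}]
\label{th:B}
Let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item No natural transformation $\Cons\to\HS\otimes\Q$ lifts $lC_0^{SM}$.
\item The map $\CHom_X$ sends the kernel of the rank function $K_0(\SH_c(X))\to\Cons(X)$ onto $R(X)$. It induces a natural transformation
\[
\Cons(-)\to\HS(-)/R(-)
\]
which lifts $lC^{SM}_0$, and $R$ is the smallest subfunctor for which it does so.
\end{enumerate}
\end{theorem}

For example $\HS(\Gm)/R(\Gm)=\Z\oplus k^\times/\langle n^n\rangle$, whereas $lCH_0(\Gm)=\Z$. The numbers $n^n$ are those of the multiplication formulas of Gauss and of Hasse-Davenport; compare the determinant formulas of \cite{LS} and \cite{Sai}.

\subsection{}
In Chow groups the tame contribution disappears. This leads to the motivic statement of \cite[Conj. 9.7(1)]{JSY}, with the hypothesis on compactifications removed.

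\begin{theorem}[see Theorem~\ref{th:swan}]
\label{th:C}
Let $k$ be a perfect field of characteristic $p>0$, let $V$ be smooth and connected, and let $K\in\SH_c(V)$ be dualizable. There is a canonical class $bC_V(K)\in\lim_XCH_0(X-V)[1/p]$, equal to the boundary characteristic class of \cite{JSY} whenever the latter is defined, and
\[
bC_V(K)=-\Sw_V(\rho(K)/\ell).
\]
\end{theorem}

Kato and Saito define the right-hand side with rational coefficients. Its refinement with only $p$ inverted is made precise in Theorem~\ref{th:swan}. We do not treat the part of the conjecture which concerns arbitrary \'etale sheaves, nor its variant without inverting $p$.

\subsection{}
For \'etale sheaves and with values in \'etale cohomology, the comparison with the Swan class is due to Abbes-Saito (\cite{AS}) and, in localized form, to Tsushima (\cite{Tsu}), under assumptions of resolution type. The comparisons with characteristic cycles in \cite{YZ} and \cite{SXY} also take place in \'etale cohomology, and Abe (\cite{Abe}) constructs classes of \'etale sheaves in $CH_0[1/p]$ compatible with proper push-forwards. These results do not determine the class of a motive as a zero-cycle. The condition on local loops is modelled on the theorem of Deligne-Illusie on Euler characteristics (\cite{Ill}).

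\subsection{}
All three theorems come from one formula, Proposition~\ref{prop:key}, whose proof occupies Sections~\ref{sec:unip} and~\ref{sec:proof}. We first make the motive unipotent along the boundary by a pull-back which is injective on cohomology. For this we use Temkin's alterations (\cite{Tem}), the combinatorics of Abramovich-Karu (\cite{AK}), and an approximation of a root stack in the manner of \cite{Tot}. A unipotent motive is a dualizable module over the cohomology of a punctured neighbourhood, a point of view familiar from rigid and logarithmic motives (\cite{AGV}, \cite{Par}). Its local traces then lie in an algebra built from the unit and negative Tate twists. Since negative twists have no motivic cohomology, these traces are numbers, and the realization computes them. The case of constant coefficients is handled with the log products of \cite{KS}.

\section{Characteristic classes with support in the boundary}

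\subsection{}
\label{num:conv}
Let $\Lambda=\Z[1/p]$. Apart from fields and localizations, schemes are separated and of finite type over the perfect field $k$. A \textbf{$p$-alteration} is an alteration whose degree is a power of $p$. An \textbf{snc pair} $(Y,D)$ is a smooth scheme with a simple normal-crossing divisor $D=\cup_{i=1}^rD_i$, each $D_i$ smooth; we put $Y^\circ=Y-D$. By \cite[Thm. 1.2.5]{Tem}, an integral scheme with a proper closed subset has a projective $p$-alteration on which the preimage of that subset defines an snc pair.

We work in the stable $\infty$-categories $\DM(X)$ of $\mathbf{H}\Lambda$-modules, and an object of $\SH_c(X)$ stands for its image there. We write $M\tw{d}=M(d)[2d]$, $\cK_X$ for the dualizing object, $\D$ for the duality, $\delta$ for diagonals, and $R\Gamma$ for the direct image to $\Spec k$. For $i:Z\to X$ closed, $H^0_Z(X,N)=\Hom(i_*\one,N)$. If $j:V\to X$ is a compactification with complement $Z$, then
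\[
H^0(X,j_!\cK_V)=\HS(V)_\Lambda,\qquad H^0_Z(X,\cK_X)=CH_0(Z)_\Lambda.
\]
Besides the six functors and biduality, we use the following facts (\cite{CD15}, \cite{CD16}; the first is \cite[Thm. 2.4.6]{JY}).
\begin{enumerate}
\item The K\"unneth map $f_*M\boxtimes g_*N\to(f\times g)_*(M\boxtimes N)$ is invertible.
\item The space $\Map(\one_T,\one_T)$ is the discrete set of locally constant functions $T\to\Lambda$, and $\Hom(\one_T,\one_T(-n)[a])=0$ for $n>0$ and all $a$.
\item Constructible objects satisfy continuity. Over a perfect field they form the thick subcategory generated by the twists of $f_*\one$ with $f$ smooth and projective. A constructible object is generically dualizable.
\item The realizations $\rho_m:\DM(X)\to D(X_{\text{\'et}},\Z/\ell^m)$ are symmetric monoidal and commute with colimits and pull-backs. On constructible objects they define $\rho$, which commutes with the six functors.
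\end{enumerate}
If $K$ is dualizable on a connected $V$, $u\in\End(K)$ and $g\in\pi_1(V)$, then $\tr(gu)\in\Z_\ell$ denotes the alternating trace on the stalk of $\rho(K)$.

\subsection{}
Let $j:V\to X$ be an open immersion with complement $i:Z\to X$; here $X$ need not be proper. An \textbf{extension} of a map $\varphi:j^*M\to j^*N$ is a map $M\to N$ together with a homotopy from its restriction to $\varphi$. By localization, two extensions of $\varphi$ have a well-defined \textbf{difference} in $\Hom(M,i_*i^!N)$.

Let $\mathcal{E}(V)\subset\DM(V\times V)$ be the thick subcategory generated by external products of constructible objects. Let $P\in\mathcal{E}(V)$, let $S\in\DM(X\times X)$ vanish on $V\times Z$, and let $\beta:S_{|V\times V}\to P$ be a map. A \textbf{model} of $\beta$ is a map $\overline\beta:S\to\overline P$, with $\overline P$ vanishing on $X\times Z$, together with an identification of its restriction with $\beta$. Note that $\delta^*\overline P=j_!\delta^*P$.

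\begin{lemma}
\label{lm:model}
Models exist, and the extension $\delta^*\overline\beta:\delta^*S\to j_!\delta^*P$ of $\delta^*\beta$ does not depend on the model.
\end{lemma}
\begin{proof}
Put $\overline P_0=(1\times j)_!(j\times1)_*P$. By the K\"unneth formula, $\overline P_0\simeq(j\times1)_*(1\times j)_!P$. Hence for every $M$ vanishing on $V\times Z$,
\begin{align}
\label{eq:terminal}
\Map(M,\overline P_0)\simeq\Map(M_{|V\times V},P).
\end{align}
Taking $M=S$ gives a model. Taking also $M=\overline P$ shows that every model maps to this one, uniquely up to a contractible choice.
\end{proof}

\subsection{}
\label{num:theta}
A \textbf{correspondence} on $(X,V)$ is a proper morphism $\sigma=(\sigma_1,\sigma_2):\Sigma\to X\times X$ with $\sigma_1^{-1}(V)=\sigma_2^{-1}(V)$. We denote by $w:W\to X$ its pull-back along $\delta$. Let $\alpha:(\sigma_*\one)_{|V\times V}\to P$ be a map with $P\in\mathcal{E}(V)$. Let $K\in\DM(V)$ be dualizable, put $L=K^\vee\boxtimes K$, and let $u:\sigma_1^*K\to\sigma_2^*K$ be a map over $\sigma_1^{-1}(V)$, that is, a section of $\sigma^*L$. We apply Lemma~\ref{lm:model} to
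\[
\beta:\sigma_*\one\xrightarrow{u}L\otimes\sigma_*\one\xrightarrow{1\otimes\alpha}L\otimes P
\]
and compose with $\ev:\delta^*L\to\one$. The result is a map
\begin{align}
\theta(u,\alpha):w_*\one_W\to j_!\delta^*P.
\end{align}
The tautological homotopy $(\ev\otimes1)(1\otimes\delta^*\alpha)\simeq\delta^*\alpha\circ(\ev\otimes1)$ makes it an extension of $\delta^*\alpha\circ\tr(u)$, where $\tr(u)$ is the trace of $u$ on $w^{-1}(V)$.

Assume that this function is constant. By \ref{num:conv}(2), the map $\tr(u)\,\theta(1,\alpha)$, formed with $K=\one$, is canonically an extension of the same map. We define
\begin{align}
b(u,\alpha)\in H^0_Z(X,j_!\delta^*P)
\end{align}
as the difference of these two extensions, composed with $\one_X\to w_*\one_W$.

The class $b(u,\alpha)$ depends only on the homotopy classes of $u$ and $\alpha$. By \eqref{eq:terminal} it is additive in each of them and in direct sums of pairs $(K,u)$, and it is natural in $P$ and in $\Sigma$. Since the pull-back of a model is a model, it commutes with pull-back along any morphism $X'\to X$.

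\begin{definition}
Let $V$ be smooth and connected, $X$ a compactification, $K$ dualizable on $V$ and $u\in\End(K)$. For $M\in\DM(V)$ constructible, we take for $\Sigma$ the diagonal and for $\alpha$ the coevaluation $\coev_M:\delta_*\one\to\D M\boxtimes M$. We denote by
\[
b_V(M;K,u)\in H^0_Z(X,j_!\cK_V)
\]
the image of $b(u,\coev_M)$ under the evaluation $\D M\otimes M\to\cK_V$, and put $b_V(K,u)=b_V(\one;K,u)$.
\end{definition}

The target is the boundary homology of \cite[\S5]{JSY}. It does not depend on $X$, and by compatibility with pull-backs neither does the class.

\begin{lemma}
\label{lm:add}
The class $b_V(M;K,u)$ is additive in distinguished triangles $M'\to M\to M''$.
\end{lemma}
\begin{proof}
The fibre $P$ of $\D M\boxtimes M\to\D M'\boxtimes M''$ lies in $\mathcal{E}(V)$, and maps to $\D M\boxtimes M$, to $\D M'\boxtimes M'$ and to $\D M''\boxtimes M''$. The identity of the triangle gives a map $\alpha:\delta_*\one\to P$ lifting the three coevaluations, and on $\delta^*P$ the evaluation of $M$ is the sum of those of $M'$ and $M''$. These are the two diagrams behind the additivity of traces (\cite{May}, \cite[\S4.2]{JY}). We conclude by the naturality of $b(u,\alpha)$ in $P$.
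\end{proof}

\begin{lemma}
\label{lm:compare}
\begin{enumerate}
\item The image of $b_V(K,\mathrm{id})$ in $\HS(V)_\Lambda$ is $\CHom_V(K)-\rk(K)\CHom_V(\one)$.
\item If $X$ is smooth, $b_V(K,\mathrm{id})$ is the class $C^Z_{X,V}(K)$ of \cite[Lemma 6.17]{JSY}.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\coev_{\one}$ is the class $[\Delta]$ of the diagonal, and the coevaluation of $j_!K$, with target $\mathcal{H}=\D(j_!K)\boxtimes j_!K$, is a model of $\beta$. So $\theta(\mathrm{id},[\Delta])$ is $\CHom_V(K)$ as defined in \cite[3.23]{JSY}. This proves (1).

For (2), apply the purity transformation $\delta^*(-)\otimes\delta^!\one\to\delta^!$ to the evaluation $\mathcal{H}\to\delta_*j_!\cK_V$. This gives the right square of the diagram
\[
\begin{CD}
j_!\one @>>> j_!\underline{\End}(K) @>{\tr}>> j_!\one\\
@VVV @VVV @VV{e}V\\
\one @>>> j_*\underline{\End}(K) @>>> j_!\cK_V,
\end{CD}
\]
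where $e=\delta^*[\Delta]$. The class $B^Z_{X,V}(K)$ of \cite[6.3]{JSY} is the map $i_*\one\to\operatorname{cofib}(e)$ induced on vertical cofibres. The homotopy in the outer square is determined by its restriction to $V$. There the purity transformation is adjoint to the tensor product with $[\Delta]$, so this homotopy is the tautological one of \ref{num:theta}. Hence $B^Z_{X,V}(K)-\rk(K)B^Z_{X,V}(\one)$ is the image of $b_V(K,\mathrm{id})$ under $j_!\cK_V\to\operatorname{cofib}(e)$. By definition $C^Z_{X,V}(K)$ is the unique class with this image.
\end{proof}

\section{The monodromy formula}

\subsection{}
\label{num:contr}
We recall the contraction principle. Let $a:\A^1\times T\to T$ be an action of the multiplicative monoid such that $0$ acts as the constant map to a rational point $o$. Let $F\in\DM(T)$ satisfy $a^*F\simeq\mathrm{pr}^*F$ on $\Gm\times T$. Then
\begin{align}
\label{eq:contr}
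R\Gamma(T,F)\simeq o^*F.
\end{align}
Indeed, replacing $F$ by the fibre of $F\to o_*o^*F$, we may assume $o^*F=0$. Then $a^*F$ is extended by zero from $\Gm\times T$, so it maps to $\mathrm{pr}^*F$. By homotopy invariance this gives an endomorphism of $R\Gamma(T,F)$. It is invertible, as one sees at $1$, and zero, as one sees at $0$.

\subsection{}
Let $(Y,D)$ be an snc pair, $j:Y^\circ\to Y$ the inclusion, and $s_i$ the canonical section of $\mathcal{O}(D_i)$. Let $Q^+$ be the scheme of triples $(x,y,\lambda)$, where $x,y\in Y$ and the $\lambda_i:\mathcal{O}(D_i)_x\to\mathcal{O}(D_i)_y$ are linear maps with $\lambda_is_i(x)=s_i(y)$. It is smooth, and is open in the blow-up of $Y\times Y$ along all the $D_i\times D_i$. The open subscheme $Q$ where all $\lambda_i$ are invertible is the \textbf{log product} of \cite[\S1.1]{KS}. Over the diagonal we get
\[
\cG^+=\{(x,\lambda)\in Y\times\A^r:(\lambda_i-1)s_i(x)=0\},\qquad\cG=\cG^+\cap Q.
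\]
The \textbf{unit section} $\lambda=1$ of $\cG$ is the log diagonal. We write $\omega$ for the inclusions $Q\subset Q^+$ and $\cG\subset\cG^+$, and $\varpi$ for the projections $Q^+\to Y\times Y$ and $\cG^+\to Y$.

Let $\widetilde Y\to Y$ be the $\Gm^r$-torsor of trivializations of the $\mathcal{O}(D_i)$. The $s_i$ define a smooth morphism $\widetilde Y\to\A^r$.

\begin{lemma}
\label{lm:log}
The object $\varpi_*\omega_!\one_Q$ vanishes on $Y\times D$, and $\varpi_*\omega_!\one_{\cG}=j_!\one$.
\end{lemma}
\begin{proof}
By smooth base change through $\widetilde Y$ and the K\"unneth formula, we may assume $(Y,D)=(\A^1,\{0\})$. Then $Q^+=\A^2$ and $\varpi(s,\lambda)=(s,\lambda s)$. The first claim is clear where $s\ne0$, and by \eqref{eq:contr} the stalk at the origin is $R\Gamma(\A^2,\omega_!\one)=0$. The scheme $\cG^+$ is the union of the lines $\lambda=1$ and $s=0$, so $\varpi_*\one_{\cG^+}=\one$. The complement of $\cG$ is one point above $0$, which gives the second claim.
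\end{proof}

\subsection{}
\label{num:logcycle}
A \textbf{log cycle} of codimension $d$ is a reduced correspondence $\Sigma$ on $(Y,Y^\circ)$ of pure dimension $2\dim Y-d$, with a locally constant multiplicity in $\Lambda$, satisfying two conditions:
\begin{enumerate}
\item the open subset $\Sigma^\circ=\sigma_1^{-1}(Y^\circ)$ is dense;
\item the open subset $\widetilde\Sigma$ where $\sigma_1^*D_i=\sigma_2^*D_i$ for all $i$, which maps to $Q$, is proper over $Q^+$.
\end{enumerate}
Let $[n]:\cG^+\to\cG^+$ be the map $\lambda\mapsto\lambda^n$, and put $S_n=\widetilde\Sigma\times_{Q,[n]}\cG$. The fundamental class of $\widetilde\Sigma$ pulls back to a map $c_n$ from the direct image of $\one_{S_n}$ on $\cG^+$ to $\omega_!\one\tw{d}$. If $t$ is a locally constant function on $S_n$ with support above a closed subset $Z\subset Y$, Lemma~\ref{lm:log} gives a class
\begin{align}
z_n(t)=\varpi_*(t\cdot c_n)\in H^{2d}_Z(Y,j_!\Lambda(d)).
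\end{align}
By the same lemma, the direct image of the fundamental class of $\widetilde\Sigma$ is a model of the class $[\Sigma^\circ]$. So for a locally constant function $t$ on $W$ with support above $Z$,
\begin{align}
\label{eq:thetalog}
\theta(1,[\Sigma^\circ])\circ t=z_1(t_{|S_1}).
\end{align}
The restriction $\varpi_*\omega_!\one_\cG\to\one$ to the unit section is the canonical map $j_!\one\to\one$. Therefore \emph{the image of $z_n(t)$ in $H^{2d}_Z(Y,\Lambda(d))$ is the intersection of $\widetilde\Sigma$ with the log diagonal, weighted by $t$}. In particular it is zero if $t$ vanishes above the unit section.

\subsection{}
\label{num:represent}
Let $\dim Y=d$ and let $h:Y\to X$ be a morphism with $Y^\circ=h^{-1}(U)$ for an open $U\subset X$. Assume that the ideal of $X-U$ becomes invertible on $Y$. Then every class in $CH_d(Y^\circ\times_UY^\circ)_\Lambda$ is represented by a log cycle with $(\Sigma,\Sigma-\Sigma^\circ)$ an snc pair.

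Indeed, take the closures of the components of a cycle in the blow-up of $Y\times Y$, apply $p$-alterations to them, and divide by the degrees. The ideal of $X-U$ defines a divisor $\sum e_iD_i$ with all $e_i>0$, whose two pull-backs to $\Sigma$ agree. On the preimage of $Q^+$ we have $\sigma_1^*D_i\leqslant\sigma_2^*D_i$ for all $i$, hence equality. So this preimage is $\widetilde\Sigma$.

We can now state the main technical result, which is proved in Section~\ref{sec:proof}.

\begin{proposition}
\label{prop:key}
Let $V$ be smooth and connected, $X$ a compactification with boundary $Z$, and $K$ dualizable on $V$. Let $\overline U\subset X$ be an integral closed subscheme of dimension $d$ meeting $V$. There exist a smooth dense open subset $U$ of $\overline U\cap V$, with inclusion $\iota:U\to V$, a $p$-alteration $h:Y\to\overline U$ such that $h^{-1}(U)=Y^\circ$ for an snc pair $(Y,D)$, a log cycle $\Sigma$ of codimension $d$, an integer $n\geqslant1$, and for each geometric point $s$ of $S_n$ a local loop $g_s$ at its image in $X$, with the following properties.
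\begin{enumerate}
\item For every $u\in\End(K)$, the function $t_u(s)=\tr(g_su)$ is locally constant with values in $\Lambda$, and
\[
h^*b(u,\coev_{\iota_!\one})=z_n(t_u-\tr(u))\in H^{2d}_{h^{-1}(Z)}(Y,j_!\Lambda(d)).
\]
\item If $p>1$ and $s$ lies above the unit section, then $g_s$ acts on the cohomology sheaves of $\rho(K)$ with order a power of $p$.
\item If $p=1$, then $h$ is an isomorphism over $U$ and $\Sigma$ is the diagonal. Thus $s=(x,\zeta)$ with $\zeta\in\mu_n^{I}$, where $I=\{i:x\in D_i\}$. One may take for $g_s$ any element of $\pi_1(Y^\circ\times_YY_{(x)})\simeq\widehat\Z(1)^I$ with image $\zeta$.
\end{enumerate}
\end{proposition}

A local loop at a point of $V$ is trivial, so $t_u-\tr(u)$ does have support above $Z$.

\begin{theorem}[Monodromy formula]
\label{th:formula}
Let $V$ be smooth and connected, $X$ a compactification with boundary $Z$, and $K$ dualizable on $V$. There are finitely many local loops $g_i$ and classes $z_i\in H^0_Z(X,j_!\cK_V)$ such that, for every $u\in\End(K)$, we have $\tr(g_iu)\in\Lambda$ and
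\begin{align}
\label{eq:formula}
b_V(K,u)=\sum_i\big(\tr(g_iu)-\tr(u)\big)\,z_i.
\end{align}
If $p>1$, they can be chosen so that $z_i$ maps to zero in $CH_0(Z)_\Lambda$ unless $g_i$ acts on the cohomology sheaves of $\rho(K)$ with order a power of $p$.
\end{theorem}
\begin{proof}
By noetherian induction, $V$ is stratified by subschemes $U$ as in Proposition~\ref{prop:key}. By Lemma~\ref{lm:add} it suffices to treat each $b_V(\iota_!\one;K,u)$. Since $Y^\circ\to U$ is a $p$-alteration of smooth schemes, $(\deg h)^{-1}h_*$ is a retraction of $h^*$. So \eqref{eq:formula} holds with one term for each connected component $T$ of $S_n$ lying above $Z$: we let $z_T$ be the image of $(\deg h)^{-1}h_*z_n(1_T)$, and $g_T=g_s$ for a point $s$ of $T$.

We choose $s$ above the unit section whenever this is possible. When it is not, $z_T$ maps to zero in $CH_0(Z)_\Lambda$ by \ref{num:logcycle}.
\end{proof}

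\begin{corollary}
\label{cor:factor}
Theorem~\ref{th:A} holds. Under the assumption of its first part, one also has $b_V(K,\mathrm{id})=b_V(K',\mathrm{id})$.
\end{corollary}
\begin{proof}
The trivial loop is local, so $K$ and $K'$ have the same rank. Apply \eqref{eq:formula} to $K\oplus K'$ and $u=\mathrm{id}\oplus(-\mathrm{id})$, and use Lemma~\ref{lm:compare}(1). This proves the first part and the last assertion.

The class $\CHom$ is additive and takes $f_!$ to $f_*$ (\cite[Lemma 3.25, Cor. 3.36]{JSY}). If $\rho(K)$ and $\rho(K')$ have the same class on a scheme $X$, stratify $X$ by smooth connected subschemes on which $K$ and $K'$ are dualizable. On each stratum the two characters agree, so $\CHom_X(K)=\CHom_X(K')$. The resulting map on $K_0^{\mathrm{geo}}$ is natural because $\rho$ commutes with $f_!$.
\end{proof}

\section{Application to the pro-CSM class}

In this section $k$ has characteristic $0$, so that $\Lambda=\Z$. We begin with an elementary obstruction, which is independent of the rest of the paper.

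\begin{proposition}
\label{prop:no}
There is no natural transformation $\tau:\Cons\to\HS\otimes\Q$ which sends the function $1$ on $\Spec k$ to the class of the point.
\end{proposition}
\begin{proof}
For a unit $f$ on a scheme $V$ and $c=\sum n_x[x]\in\HS(V)$, put $f(c)=\prod N_{k(x)/k}(f(x))^{n_x}$. This is the component in $k^\times$ of $f_*c\in\HS(\Gm)=\Z\oplus k^\times$, and it is multiplicative in $f$. Let $V=\A^1-\{\pm1\}$ with coordinate $z$. The push-forwards of $1_V$ along the three maps $z-1$, $z+1$, $z^2-1$ to $\Gm$ are
\[
1_{\Gm}-1_{\{-2\}},\qquad 1_{\Gm}-1_{\{2\}},\qquad 2\cdot1_{\Gm}-1_{\{-1\}}.
\]
Let $\varepsilon\in k^\times\otimes\Q$ be the component of $\tau(1_{\Gm})$. By naturality, the three units take the values $\varepsilon/(-2)$, $\varepsilon/2$ and $\varepsilon^2/(-1)$ on $\tau(1_V)$. The last must be the product of the first two, so $4=1$ in $k^\times\otimes\Q$. This is false.
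\end{proof}

\subsection{}
\label{num:A}
Let $A\subset\Q^\times$ be the subgroup generated by the numbers $n^n$. It is also generated by the $q^q$ with $q$ prime. For $W\in\Cor(\Gm,X)$ the map $a\mapsto W(a)-W(1)$ is a homomorphism on $k^\times$, so it sends $A$ into the group $R(X)$ of \eqref{eq:R}.

Let $U$ be smooth. Every morphism of motives $M(\Gm)\to M(U)$ comes from a finite correspondence. Indeed, on an open subset of $\A^1$, a homotopy invariant presheaf with transfers agrees with its sheafification and has no higher cohomology (\cite[Lecture 22]{MVW}). It follows that
\begin{align}
\label{eq:inR}
\{a\}\cdot\xi\in R(U)\quad\text{for }a\in A\text{ and }\xi\in\Hom(\Z(1)[1],M(U)).
\end{align}

If $C$ is a smooth curve and $y$ is a point at infinity, we denote by $[a]_y\in\HS(C)$ the divisor of a rational function with value $a$ at $y$ and value $1$ at the other points at infinity. Up to sign, this is the image of $a\in H^1(y,\Z(1))$ under the boundary map to $H^2(\overline C,j_!\Z(1))$.

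\begin{lemma}
\label{lm:milnor}
For $m\geqslant2$, the subgroup $A\cdot K^M_{m-1}(\Q)$ is the kernel of the sign map $K^M_m(\Q)\to K^M_m(\mathbb{R})/2=\Z/2$.
\end{lemma}
\begin{proof}
It lies in the kernel because $A$ consists of positive numbers. The quotient $K^M_m(\Q)/A\cdot K^M_{m-1}(\Q)$ is a quotient of the $m$-th tensor power of $\Q^\times/A=\{\pm1\}\times\bigoplus_q\Z/q$. For $q$ odd, its $q$-primary part is generated by $\{q,\dots,q\}=\{q,-1,\dots,-1\}$, which is also killed by $2$, hence zero. Since $\{2,2\}=\{2,-1\}=0$, its $2$-primary part is generated by $\{-1,\dots,-1\}$. So the quotient has order at most $2$.
\end{proof}

\begin{proposition}
\label{prop:tame}
Let $K$ be dualizable on a smooth connected scheme $V$. For a suitable dense open $U\subset V$, the class $\CHom_U(K)-\rk(K)\CHom_U(\one)$ lies in $R(U)$.

If $V$ is a curve, there is an integer $n$ such that the character of $\rho(K)$ on the inertia group at each point at infinity $y$ of $U$ factors through $\mu_n$, and this class is
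\begin{align}
\label{eq:curve}
\sum_y\pm[a_y]_y,\qquad a_y=\prod_{q\text{ prime}}\ \prod_{e\geqslant1,\ q^e\mid n}q^{\chi_y(q^e)-\rk(K)}.
\end{align}
Here $\chi_y(m)$ is the value of that character on the elements of order $m$ of $\mu_n$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:key} with $\overline U=X$ and $u=\mathrm{id}$. As in Lemma~\ref{lm:compare}(1), the class in question is $z_n(t-\rk(K))$, where $t=t_{\mathrm{id}}$.

By Proposition~\ref{prop:key}(3), the character of $\rho(K)$ on $\widehat\Z(1)^I$ is constant on the fibres of the map to $\mu_n^I$. By linear independence of characters, $\zeta\mapsto t(x,\zeta)$ is then a virtual character of $\mu_n^I$. It has integer values. So it is invariant under $(\Z/n)^\times$, and
\begin{align}
\label{eq:cong}
t(x,\zeta)\equiv\rk(K)\pmod q\quad\text{if the order of $\zeta$ is a power of a prime $q$.}
\end{align}

For $J\subset\{1,\dots,r\}$ put $D_J=\cap_{i\in J}D_i$. The scheme $S_n$ is the disjoint union of the schemes $T\times_\Q\zeta$, where $J$ varies, $T$ is a connected component of $D_J$, and $\zeta$ is a closed point of the $\Q$-scheme $(\mu_n-\{1\})^J$. By the invariance above, $t$ has a constant value $t(T,\zeta)$ on each of them. For $J=\emptyset$ this value is $\rk(K)$.

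Let $m=|J|\geqslant1$. The preimage of $D_J$ in $\cG^+$ is a product $\A^J\times\cG_J^+$, where $\cG_J^+$ carries the coordinates $\lambda_i$ for $i\notin J$. The restriction of $c_1$ to it is supported on $\{1\}\times\cG^+_J$, so by the Thom isomorphism it is the external product of the class of the point $1$ with a class on $\cG_J^+$. Pulling back by $[n]$, we see that the part of $c_n$ supported on $T\times\zeta$ is $[\zeta]\times c_T$, with $c_T$ independent of $\zeta$.

This support lies in $(\A^1-\{0,1\})^J\times\cG_J$, which is open in $\cG$. Let $\Omega$ be the extension by zero of $\one$ from $\A^1-\{0,1\}$ to $\A^1$. Then $R\Gamma(\A^1,\Omega)=\one[-1]$, and the class of a point $\lambda$ in $H^2(\A^1,\Omega(1))=\operatorname{Pic}(\A^1,\{0,1\})$ is the unit $(1-\lambda^{-1})^{\pm1}$. So, up to a sign depending only on $m$, the class of $\zeta$ in $H^{2m}(\A^J_\Q,\Omega^{\boxtimes J}(m))=K^M_m(\Q)$ is
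\[
\kappa_\zeta=N_{\Q(\zeta)/\Q}\{1-\zeta_i^{-1}\}_{i\in J}.
\]
Using the map $\Omega^{\boxtimes J}\boxtimes\omega_!\one\to\omega_!\one$ on $\cG^+$, we obtain $z_n(1_{T\times\zeta})=\kappa_\zeta\cdot\xi_T$, where
\[
\xi_T\in H^{2d-m}(Y,j_!\Z(d-m))=\Hom(\Z(m)[m],M(U))
\]
does not depend on $\zeta$. Therefore
\begin{align}
\label{eq:tame}
\CHom_U(K)-\rk(K)\CHom_U(\one)=\sum_{J\ne\emptyset}\sum_T\kappa_T\cdot\xi_T,\qquad
\kappa_T=\sum_\zeta\big(t(T,\zeta)-\rk(K)\big)\kappa_\zeta.
\end{align}

For $m=1$, the norm $\kappa_\zeta$ is $q$ if the order of $\zeta$ is a power of a prime $q$, and is $1$ otherwise. So $\kappa_T\in A$ by \eqref{eq:cong}. For $m\geqslant2$, either $\Q(\zeta)$ has no real place, or $\kappa_\zeta=\{2,\dots,2\}$. In both cases $\kappa_\zeta$ has trivial sign, so it lies in $A\cdot K^M_{m-1}(\Q)$ by Lemma~\ref{lm:milnor}. By \eqref{eq:inR}, the class \eqref{eq:tame} lies in $R(U)$.

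If $d=1$, then $T$ is a point $y$, and $c_T=1$ because the log diagonal meets $y\times\Gm$ transversally. Thus $\{a\}\cdot\xi_T=\pm[a]_y$, which gives \eqref{eq:curve}.
\end{proof}

\begin{theorem}
\label{th:zero}
For every scheme $X$, the map $\CHom_X$ sends the kernel of the rank function $K_0(\SH_c(X))\to\Cons(X)$ onto $R(X)$. For a subfunctor $R'\subset\HS$, the assignment $1_X\mapsto\CHom_X(\one_X)$ extends to a natural transformation $\Cons\to\HS/R'$ if and only if $R\subset R'$. For $R'=R$ this transformation lifts $lC_0^{SM}$.
\end{theorem}
\begin{proof}
By stratification and Proposition~\ref{prop:tame}, the kernel of the rank function is sent into $R(X)$. So $\CHom_X$ induces a map $\Cons(X)\to\HS(X)/R(X)$. It is natural, because the rank function of $f_!\one_Y$ is $f_*1_Y$ for any $f:Y\to X$.

The closure of $W\in\Cor(\Gm,X)$ gives a rational equivalence between $W(a)$ and $W(1)$ on every compactification of $X$. So $R(X)$ maps to zero in $lCH_0(X)$, and the transformation lifts $lC_0^{SM}$ by \cite[Cor. 4.12]{JSY}, which identifies the image of $\CHom_X(\one_X)$ with Aluffi's class.

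It remains to produce the elements of $R(X)$. Let $W$ be integral, with normalization $C$ and finite projection $\varphi:C\to\Gm$. Then $W(a)-W(1)$ is the image of
\[
\operatorname{div}\Big(\frac{\varphi-a}{\varphi-1}\Big)=\sum_{\varphi(x)=0}[a]_x\in\HS(C).
\]
So it suffices to treat $[q^q]_x\in\HS(C)$ for a prime $q$ and a point at infinity $x$. Choose $g\in k(C)$ with a simple zero at $x$ and invertible at the other points at infinity. Let $f:U'\to U$ be the \'etale covering obtained by adjoining $g^{1/q}$ over a small open $\iota:U\to C$.

Apply \eqref{eq:curve} to $K=f_*\one$. At $x$ the character has value $q$ if $\zeta^{n/q}=1$ and value $0$ otherwise, so $a_x=q^{-q}$. At the other points at infinity of $C$ we have $a_y=1$. The terms with $y\in C$ vanish in $\HS(C)$. Hence
\[
(\iota f)_*\CHom_{U'}(\one)-q\cdot\iota_*\CHom_U(\one)=\pm[q^q]_x,\qquad\text{whereas}\qquad(\iota f)_*1_{U'}-q\cdot\iota_*1_U=0.
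\]
This proves both the surjectivity onto $R(X)$ and the necessity of $R\subset R'$.
\end{proof}

\section{Comparison with the Kato-Saito Swan class}

In this section $p>1$, and $V$ is smooth and connected of dimension $d$. We put $bCH_0(V)_\Lambda=\lim_XCH_0(X-V)_\Lambda$, the limit being over all compactifications.

\begin{definition}
The \textbf{boundary characteristic class} $bC_V(K)\in bCH_0(V)_\Lambda$ of a dualizable $K$ is the image of $b_V(K,\mathrm{id})$.
\end{definition}

If smooth compactifications are cofinal, this is the class of \cite[Def. 8.2]{JSY}, by Lemma~\ref{lm:compare}(2) and \cite[6.18]{JSY}.

\subsection{}
\label{num:KS}
Fix a compactification $X$ with boundary $Z$. Let $f:V_1\to V$ be a connected finite \'etale covering and $\overline f:X_1\to X$ a compactification of it. Let $g:Y\to X_1$ be a $p$-alteration such that $g^{-1}(V_1)=Y^\circ$ for an snc pair $(Y,D)$, and such that the ideal of $Z$ becomes invertible on $Y$.

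Let $\Gamma$ be a combination of components of $V_1\times_VV_1$ other than the diagonal. Following \cite[\S3.2]{KS}, one intersects the log diagonal with the closure in $Q$ of a cycle representing $(g\times g)^!\Gamma$, and applies $(\deg g)^{-1}g_*$. The result is the \textbf{log intersection product} $(\Gamma,\Delta)^{\log}\in CH_0(X_1-V_1)_\Lambda$.

Now let $\Gamma$ be any combination of components, viewed as an endomorphism of $f_*\one$, and let $\gamma_0$ be its coefficient on the diagonal. We put
\begin{align}
\Sw(f,\Gamma)=\overline f_*\big(\gamma_0[V_1\times_VV_1]-\Gamma,\Delta\big)^{\log}\in CH_0(Z)_\Lambda.
\end{align}
If $f$ is Galois and $\Gamma$ is the graph of $\sigma$, this is the push-forward $f_*s_{V_1/V}(\sigma)$ of the Swan character class of Kato and Saito.

\begin{lemma}
\label{lm:artin}
The image of $b_V(f_*\one,\Gamma)$ in $CH_0(Z)_\Lambda$ is $-\Sw(f,\Gamma)$. In particular, the latter does not depend on the choices and defines an element of $bCH_0(V)_\Lambda$.
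\end{lemma}
\begin{proof}
The endomorphism $[V_1\times_VV_1]$ factors through $\one$. Its character is therefore constant, and its class vanishes by \eqref{eq:formula}. So we may assume that $\Gamma$ is a component other than the diagonal.

Here $L=(f\times f)_*\one$, and $\beta$ is the composite $\delta_*\one\to(f\times f)_*\one_\Gamma\to(f\times f)_*\one\tw{d}$, whose second map is the class of $\Gamma$. A model of $[\Gamma]$ on $X_1\times X_1$ thus pushes forward to a model of $\beta$. The evaluation is the restriction to the diagonal of $V_1$ followed by the trace of $f$. Hence $\theta(\Gamma,[\Delta])$ is the composite
\[
\one_X\to\overline f_*\one_{\overline\Gamma\cap\Delta}\xrightarrow{\overline f_*\theta(1,[\Gamma])}\overline f_*j_!\cK_{V_1}\to j_!\cK_V.
\]
The scheme $\overline\Gamma\cap\Delta$ lies above $Z$. By naturality of the restriction map, the resulting null-homotopy over $V$ is induced by a null-homotopy of $\tr(\Gamma):\one\to\one$, and this is unique by \ref{num:conv}(2). So $b_V(f_*\one,\Gamma)$ is the push-forward of $\theta(1,[\Gamma])$.

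Pull this last class back along $g$ and represent $(g\times g)^!\Gamma$ by a log cycle as in \ref{num:represent}. By \ref{num:logcycle}, its image in $CH_0(D)_\Lambda$ is the intersection with the log diagonal. Applying $(\deg g)^{-1}\overline f_*g_*$ gives the claim.
\end{proof}

\subsection{}
Let $\widetilde f:\widetilde V\to V$ be a Galois covering with group $G$, and $G_{(p)}$ the set of elements of $p$-power order. Let $O\subset\overline\Q_\ell$ be the ring generated over $\Lambda$ by the roots of unity of $p$-power order dividing $|G|$. It is free over $\Lambda$, with $\Lambda$ as a direct summand. Let $\mathcal{C}$ be the $O$-module of class functions $G_{(p)}\to O$. A pair $(f,\Gamma)$ as in \ref{num:KS}, with $V_1=\widetilde V/H$, has a character $g\mapsto\tr(g\Gamma)$ in $\mathcal{C}$.

\emph{These characters generate $\mathcal{C}$.} Indeed, let $\sigma\in G_{(p)}$, let $q\ne p$ be a prime, and let $H$ be a Sylow $q$-subgroup of the centralizer $Z(\sigma)$. Let $\Gamma$ act on $G/H$ by $xH\mapsto x\sigma^{-1}H$. The only element of $p$-power order in $H\sigma$ is $\sigma$. So the character of $(f,\Gamma)$ on $G_{(p)}$ is $[Z(\sigma):H]$ times the characteristic function of the class of $\sigma$. As $q$ varies, these indices generate the unit ideal of $\Lambda$.

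\begin{theorem}
\label{th:swan}
\begin{enumerate}
\item There is a unique $O$-linear map $\Sw_V:\mathcal{C}\to bCH_0(V)_\Lambda\otimes_\Lambda O$ which sends the character of each pair $(f,\Gamma)$ to $\Sw(f,\Gamma)$. After tensoring with $\Q$ it is given by the formula of Kato and Saito,
\begin{align}
\label{eq:KS}
\Sw_V(\varphi)=\frac1{|G|}\sum_{\sigma\in G_{(p)}}\varphi(\sigma)\,\widetilde f_*s_{\widetilde V/V}(\sigma).
\end{align}
\item Let $K$ be dualizable on $V$, and assume that $\widetilde V$ trivializes the cohomology sheaves of $\rho(K)/\ell$. Let $\varphi_K\in\mathcal{C}$ be the alternating sum of their Brauer characters. Then
\[
bC_V(K)=-\Sw_V(\varphi_K).
\]
In particular $\Sw_V(\varphi_K)$ lies in $bCH_0(V)_\Lambda$. Its rationalization is the Kato-Saito Swan class of $\rho(K)/\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $X$, and apply Theorem~\ref{th:formula} to the direct sum of $K$ and of all the $f_*\one$, including $\widetilde f_*\one$. Keep only the indices $i$ for which $z_i$ has non-zero image $\overline z_i\in CH_0(Z)_\Lambda$. For these, the image of $g_i$ in $G$ lies in $G_{(p)}$. Moreover $g_i$ acts on the cohomology of $\rho(K)$ with finite order prime to $\ell$, so its trace there is $\varphi_K(g_i)$. Put
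\[
\Sw_V(\varphi)=-\sum_i\overline z_i\otimes\big(\varphi(g_i)-\varphi(1)\big).
\]
By \eqref{eq:formula} and Lemma~\ref{lm:artin}, this map has the prescribed values on the characters of the pairs $(f,\Gamma)$. These generate $\mathcal{C}$, so the map is unique, independent of $K$, and compatible with changes of $X$. Formula \eqref{eq:formula} for the projector onto $K$ reads $bC_V(K)=-\Sw_V(\varphi_K)$.

The character of $(\widetilde f,\Gamma_\sigma)$ is $|Z(\sigma)|$ times the characteristic function of the class of $\sigma^{\pm1}$, and $s(\sigma)=s(\sigma^{-1})$ by the symmetry of the log product. This gives \eqref{eq:KS}.

Finally, the Swan class of \cite[Def. 4.2.6]{KS}, recalled in \cite[Def. 9.4]{JSY}, is obtained from \eqref{eq:KS} by replacing each Brauer trace by the average of its Galois conjugates. This averaging does not change $\Sw_V(\varphi_K)$, which has coefficients in $\Lambda$.
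\end{proof}

\section{Unipotent motives}
\label{sec:unip}

\subsection{}
By a \textbf{toroidal} scheme we mean a log smooth $k$-scheme $Y$ with a fine and saturated Zariski log structure; an snc pair is an example. Let $j:Y^\circ\to Y$ be the locus where the log structure is trivial, and let $B_Y=j_*\one$, a commutative algebra.

For a scheme $T$, let $\cN\subset\DM(T)$ be the localizing subcategory generated by the objects $\iota_!\one(-m)$, with $\iota$ an immersion and $m\geqslant1$. It is stable under tensor products and pull-backs. By \ref{num:conv}(2) and the compactness of $\one$,
\begin{align}
\label{eq:N}
\Hom(\one,F)=0\quad\text{for all }F\in\cN.
\end{align}

\begin{lemma}
\label{lm:purity}
Let $Y$ be toroidal and $y\in Y$. Let $m_1,\dots,m_a$ be units on $Y^\circ$ near $y$ which give a basis of $\overline M{}^{\mathrm{gp}}_y$. The map of algebras $R\Gamma(\Gm^a,\one)\to B_Y$ which they define is invertible over a dense open subset of the closure of $y$. In particular, the cone of $\one\to B_Y$ lies in $\cN$.
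\end{lemma}
\begin{proof}
The $m_i$ define near $y$ a strict smooth morphism to the toric variety $\Spec k[\overline M_y]$, which sends $y$ to the vertex. By smooth base change we are reduced to the stalk at the vertex, which is given by \eqref{eq:contr}. The last claim follows by noetherian induction, since $R\Gamma(\Gm,\one)=\one\oplus\one(-1)[-1]$.
\end{proof}

\subsection{}
\label{num:unip}
A dualizable $B_Y$-module $N$ satisfies $N=\underline{\Hom}_{B_Y}(N^\vee,j_*\one)=j_*j^*N$. So $j^*$ is fully faithful on such modules. We call the objects of its essential image \textbf{unipotent}. They form a thick subcategory of $\DM(Y^\circ)$, stable under twists.

\begin{lemma}
\label{lm:sat}
Let $(Y,D)$ be an snc pair, and let $f:M\to Y$ be a proper, log smooth and saturated morphism of toroidal schemes with $M^\circ=f^{-1}(Y^\circ)$. Then $K=(f_*\one)_{|Y^\circ}$ is unipotent.
\end{lemma}
\begin{proof}
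Since $f$ is saturated, the scheme $M_2=M\times_YM$ is toroidal. At a point $z$ above $(z_1,z_2)$ and $y$, the lattice $\overline M{}^{\mathrm{gp}}_z$ is the push-out of the injections $\overline M{}^{\mathrm{gp}}_y\to\overline M{}^{\mathrm{gp}}_{z_i}$. Taking $z_1=z_2$ shows that these injections have torsion-free cokernels. We may therefore choose compatible bases, and Lemma~\ref{lm:purity} shows that
\[
\mathrm{pr}_1^*B_M\otimes_{B_Y}\mathrm{pr}_2^*B_M\simeq B_{M_2}.
\]
Put $N=j_*K=f_*B_M$. As $f$ is proper, we obtain $N\otimes_{B_Y}N\simeq j_*(K\otimes K)$.

We may assume that $f$ has constant relative dimension $e$, so that $K^\vee=K\tw{e}$. The coevaluation and the evaluation of $K$ then extend to $N$ and $N\tw{e}$. The triangle identities hold because they can be checked on $Y^\circ$.
\end{proof}

\subsection{}
\label{num:root}
To remove tame monodromy without inverting its order, we approximate a root stack by a scheme. Let $(Y,D)$ be an snc pair and $n,N\geqslant1$. Let $E$ be the quotient of $\Gm\times(\A^{N+1}-\{0\})$ by the action $\mu\cdot(\phi,t,v)=(\mu^{-n}\phi,\mu t,\mu v)$ of $\Gm$, where $t\in\A^1$ and $v\in\A^N$. The function $\phi t^n:E\to\A^1$ is equivariant for the scaling of $\phi$. Put
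\[
\pi:Y'=(\widetilde Y\times_{\A^r}E^r)/\Gm^r\to Y,\qquad D'_i=\{t_i=0\}.
\]
Then $(Y',D')$ is an snc pair, $\pi$ is flat and log smooth, $\pi^*D_i=nD'_i$, and $Y'^\circ=Y^\circ\times\A^{Nr}$.

\begin{lemma}
\label{lm:root}
If $N>d$ and $Z\subset Y$ is closed, then $\pi^*:H^*_Z(Y,j_!\Lambda(d))\to H^*_{\pi^{-1}(Z)}(Y',j'_!\Lambda(d))$ is bijective.
\end{lemma}
\begin{proof}
By \eqref{eq:N}, applied on $Y$ and on $Y-Z$, it suffices to show that the cone of $j_!\one\to\pi_*j'_!\one$ lies in $\cN(1-N)$. By smooth base change and the K\"unneth formula we are reduced to $E\to\A^1$. There the cone is supported at $0$. Since $R\Gamma(\A^1,j_!\one)=0$, its stalk is $R\Gamma(E,j'_!\one)$. Now $E$ is a $\Gm$-torsor over $\mathbb{P}^N$, and $\{t=0\}$ is the preimage of a hyperplane. So this stalk is $R\Gamma(\Gm,\one)\tw{-N}$.
\end{proof}

\begin{proposition}
\label{prop:monodromy}
Let $\overline U$ be integral and proper, $K$ a dualizable object on a dense open subset, and $X_0\to\overline U$ a $p$-alteration. There exist an arbitrarily small smooth dense open $U\subset\overline U$, a $p$-alteration $h:Y\to\overline U$ factoring through $X_0$, and $n\geqslant1$, such that:
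\begin{enumerate}
\item $h^{-1}(U)=Y^\circ$ for an snc pair $(Y,D)$, and the ideal of $\overline U-U$ becomes invertible on $Y$;
\item for every $N$, the pull-back of $K$ to $Y'^\circ$ is unipotent.
\end{enumerate}
If $p=1$, we may assume that $h$ is an isomorphism over $U$.
\end{proposition}
\begin{proof}
By \ref{num:conv}(3), after a purely inseparable alteration of $X_0$, the generic fibre of $K$ lies in the thick subcategory generated by the twists of $f_*\one$, for finitely many smooth projective $f:M\to\Spec k(X_0)$. Embed their disjoint union in a large projective space and blow it up. By the blow-up formula, we may thus assume that there is a single $M$ and that it is geometrically connected.

Apply \cite[Thm. 1.2.9]{Tem} to a projective model of $M$ over $X_0$. It gives $p$-alterations $X_1$ of $X_0$ and $M_1$ of the model, and a proper log smooth morphism of snc pairs
\[
f_1:(M_1,f_1^{-1}(F))\to(X_1,F),\qquad F=\cup_{i=1}^aF_i.
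\]
The generic fibre of $f_1$ is a smooth $p$-alteration of $M\otimes k(X_1)$, so $f_*\one$ is generically a retract of $f_{1*}\one$. By continuity, $K$ lies in the thick subcategory generated by the twists of $f_{1*}\one$ over a dense open subset of $X_1-F$. Choose $U$ so that its preimage lies in this subset.

We now argue as in \cite{AK}. Each of the finitely many cones $\kappa$ of $M_1$ has an image $\tau_\kappa\subset\mathbb{R}^a$, cut out by finitely many integral inequalities $\nu\geqslant0$. View each $\nu=\nu^+-\nu^-$ as a divisor supported on $F$, and blow up the ideal $\mathcal{O}(-\nu^+)+\mathcal{O}(-\nu^-)$. Blow up also the ideal of $\overline U-U$. Let $Y$ be a $p$-alteration of the result which satisfies (1); if $p=1$, use Hironaka's theorem to leave $U$ unchanged. Choose $n$ so that, for every $\kappa$, each element of $n(\tau_\kappa\cap\Z^a)$ is the image of a lattice point of $\kappa$.

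Let $f':M'\to Y'$ be the base change of $f_1$ in the category of fine and saturated log schemes. Its cones are fibre products $\kappa\times_{\mathbb{R}^a}\kappa'$, with $\kappa'$ a cone of $Y'$. Each $\nu$ has constant sign on $\kappa'$, so the image of this fibre product is a face of $\kappa'$. The lattice of $\kappa'$ maps into $n\Z^a$, so every lattice point of this face lifts to a lattice point. These two properties imply that $f'$ is saturated (\cite[Thm. 2.1.4, Rem. 2.1.5]{Mol}). We conclude by Lemma~\ref{lm:sat}.
\end{proof}

\subsection{}
\label{num:settrace}
We now compute the classes of \ref{num:theta} for unipotent coefficients. Let $(Y,D)$ be an snc pair, $B=B_Y$, and $V$ an open subset containing $Y^\circ$. Let $\Sigma$ be a toroidal scheme which is a correspondence on both $(Y,V)$ and $(Y,Y^\circ)$, with $\Sigma^\circ=\sigma_1^{-1}(Y^\circ)$. Put $\mathcal{H}=(B\boxtimes j_!\one_{Y^\circ})\tw{d}$ and let $\alpha:(\sigma_*\one)_{|V\times V}\to\mathcal{H}_{|V\times V}$ be a map. Let $K$ be dualizable on $V$ and unipotent on $Y^\circ$, and let $u$ be as in \ref{num:theta}, with $\tr(u)$ constant.

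\begin{proposition}
\label{prop:trace}
In the setting of \ref{num:settrace}, there is a locally constant function $t:W\to\Lambda$, equal to $\tr(u)$ above $V$, such that
\[
b(u,\alpha)=\theta(1,\alpha)\circ(t-\tr(u)).
\]
Let $z$ be a geometric point of $W$ above $y\in Y$, let $\eta$ be a geometric point of $\Sigma^\circ\times_\Sigma\Sigma_{(z)}$, and let $\gamma$ be any path from $\sigma_2(\eta)$ to $\sigma_1(\eta)$ in $Y^\circ\times_YY_{(y)}$. Then $t(z)$ is the trace of $\gamma\circ u_\eta$ on $\rho(K)_{\sigma_1(\eta)}$.
\end{proposition}
\begin{proof}
Put $N=j_*(K_{|Y^\circ})$, and on $Y\times Y$ put
\[
\mathcal{B}=B\boxtimes B,\qquad\mathcal{L}=N^\vee\boxtimes N,\qquad\mathcal{S}=\sigma_*B_\Sigma.
\]
The objects $\mathcal{B}^{\otimes m}\otimes\mathcal{S}$ vanish on $Y^\circ\times D$. By \eqref{eq:terminal} for $Y^\circ\subset Y$ and the bar resolution, the restriction of $\alpha$ to $Y^\circ\times Y^\circ$ extends to a $\mathcal{B}$-linear map $a:\mathcal{S}\to\mathcal{H}$. By \eqref{eq:terminal} for $Y^\circ\subset V$, the composite $\sigma_*\one\to\mathcal{S}\to\mathcal{H}$ is a model of $\alpha$.

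The $B_\Sigma$-module $\sigma^*\mathcal{L}\otimes_{\sigma^*\mathcal{B}}B_\Sigma$ is dualizable, so by \ref{num:unip} it is the direct image of its restriction to $\Sigma^\circ$. Hence $u$ extends uniquely to a section of it, which gives a map $\overline u:\sigma_*\one\to\mathcal{L}\otimes_{\mathcal{B}}\mathcal{S}$. Over $V\times V$ we have $\mathcal{L}=L\otimes\mathcal{B}$, and $\overline u$ is induced by $u$, by uniqueness. So $(1\otimes a)\circ\overline u$ is a model of $\beta$.

The evaluation extends to a $\delta^*\mathcal{B}$-linear map $\delta^*\mathcal{L}\to B$. Tensoring it with $\delta^*a$ gives a commutative square
\[
\begin{CD}
\delta^*(\mathcal{L}\otimes_{\mathcal{B}}\mathcal{S}) @>{1\otimes a}>> \delta^*(\mathcal{L}\otimes_{\mathcal{B}}\mathcal{H})\\
@V{\ev\otimes1}VV @VV{\ev\otimes1}V\\
B\otimes_{B\otimes B}\delta^*\mathcal{S} @>{\psi}>> B\otimes_{B\otimes B}\delta^*\mathcal{H}=j_!\one\tw{d},
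\end{CD}
\]
which restricts over $V$ to the tautological homotopy of \ref{num:theta}. Its lower left corner is $w_*\Pi$, where $\Pi$ is the algebra $B\otimes_{B\otimes B}B_\Sigma$, all factors being restricted to $W$. The map $(\ev\otimes1)\circ\delta^*\overline u$ is the direct image of a section $\widetilde t:\one_W\to\Pi$. Thus $\theta(u,\alpha)$ and $\theta(1,\alpha)$ are, as extensions, the composites of $\psi$ with $\widetilde t$ and with the unit of $\Pi$.

By Lemma~\ref{lm:purity} and the bar resolution, the cone of $\one_W\to\Pi$ lies in $\cN$. By \eqref{eq:N}, the space of sections of $\Pi$ over any open subset of $W$ is the discrete set of locally constant functions to $\Lambda$. So $\widetilde t$ is such a function $t$, and above $V$ it is identified with $\tr(u)$ in a unique way. This proves the formula.

To compute $t(z)$, apply $\rho_m$ and take stalks. Let $T$ be the normalization of $Y^\circ\times_YY_{(y)}$ in an algebraic closure of its function field. Its \'etale cohomology with coefficients in $\Z/\ell^m$ is $\Z/\ell^m$ in degree $0$, and $\rho_m(K)$ is constant on $T$, with value a perfect complex $C$. Restriction to $T$ gives maps
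\[
B_y\to\Z/\ell^m,\qquad N_y\to C,\qquad N^\vee_y\to C^\vee,
\]
compatible with the module structures and the evaluation. The path $\gamma$ is given by lifts of $\sigma_1(\eta)$ and $\sigma_2(\eta)$ to $T$. With these lifts, evaluation at $\eta$ is a map $(B_\Sigma)_z\to\Z/\ell^m$ of $B_y\otimes B_y$-algebras, and it takes $\overline u$ to $\gamma\circ u_\eta\in C^\vee\otimes C$. We obtain a map of algebras $\Pi_z\to\Z/\ell^m$ which sends $\widetilde t$ to $\tr(\gamma\circ u_\eta)$. As $m$ is arbitrary, the claim follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}
\label{sec:proof}

We need one more lemma, which will be used to recognize wild loops.

\begin{lemma}
\label{lm:wild}
Let $p>1$, let $\overline U$ be integral and proper, and let $\mathcal{F}$ be a lisse $\Z_\ell$-sheaf on a dense open subset $V$. There are a generically radicial alteration $X_0\to\overline U$ and a dense open $U_0\subset X_0$ above $V$ with the following property. Let $x$ be a geometric point of $X_0$ and $\Theta=U_0\times_{X_0}X_{0,(x)}$. If $g\in\pi_1(\Theta)$ fixes the roots of order prime to $p$ of all units on $\Theta$, then $g$ acts on $\mathcal{F}$ with order a power of $p$.
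\end{lemma}
\begin{proof}
By \cite[Thm. 5.13]{dJ} there is an alteration $Y_0\to\overline U$, with $Y_0$ smooth and projective, and a faithful action of a finite group $G$ on $Y_0$ such that $X_0=Y_0/G$ is generically radicial over $\overline U$. Moreover there is a $G$-stable simple normal-crossing divisor $F$ containing the preimage of $\overline U-V$, in which distinct conjugate components are disjoint, and we may assume that $\mathcal{F}/\ell$ is constant on $Y_0-F$. Choose $U_0$ so that its preimage in $Y_0$ is \'etale over it and avoids $F$.

Let $\Xi$ be the strict localization of $Y_0$ at a point above $x$, let $I\subset G$ be the inertia group, and let $t_i$ be equations for the branches of $F$. Each branch is stable under $I$. For $m$ prime to $p$ put $\Xi_m=\Xi[t_i^{1/m}]$. Over $\Theta$ this is a Galois covering whose group is an extension of $I$ by a power of $\mu_m$. Let $p^a$ be the $p$-part of $|I|$ and $g'=g^{p^a}$. Then $g'$ acts on each $\Xi_m$ with order prime to $p$. We show that it acts trivially on $\mathcal{F}$.

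The element $g'$ multiplies $t_i^{1/m}$ by a unit whose residue is a root of unity $\chi_{i,m}$, and $\chi_{i,mm'}^{m'}=\chi_{i,m}$. The norm of $t_i$ is a unit on $\Theta$, equal to $t_i^{|I|}$ times a unit on $\Xi$. Since $g'$ fixes its roots, $\chi_{i,m}^{|I|}=1$ for all $m$. Hence $\chi_{i,m}=1$ for all $m$.

By averaging, $\Xi_m$ has a regular system of parameters consisting of eigenvectors of $g'$, which includes invariant equations for the branches above $F$. So the fixed locus of $g'$ is not contained in the preimage of $F$, and $g'$ fixes a geometric point of its complement. By Abhyankar's lemma, each $\mathcal{F}/\ell^e$ is constant on this complement for a suitable $m$. It is pulled back along a $g'$-invariant map to $V$, so $g'$ acts trivially on it.
\end{proof}

\subsection{}
We begin the proof of Proposition~\ref{prop:key}. If $p>1$, let $X_0$ and $U_0$ be given by Lemma~\ref{lm:wild} for the sum of the cohomology sheaves of $\rho(K)$ on $\overline U\cap V$. If $p=1$, let $X_0=U_0=\overline U$. Choose $U$, $h:Y\to\overline U$ and $n$ by Proposition~\ref{prop:monodromy}, with $U$ so small that its preimage in $X_0$ lies in $U_0$ and is radicial over $U$.

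By \ref{num:represent}, we represent $(h\times h)^![\Delta_U]\in CH_d(Y^\circ\times_UY^\circ)_\Lambda$ by a log cycle $\Sigma$ which is an snc pair. If $p=1$ we take the diagonal. Fix $N>d$ and let $\pi:Y'\to Y$ be as in \ref{num:root}. Objects attached to $Y'$ are denoted with a prime.

Let $\Sigma'$ be the pull-back of $\Sigma$ along $\pi\times\pi$ in the category of fine and saturated log schemes. It is toroidal, and it is the normalization of the ordinary fibre product. The formula $\lambda=\lambda'^n$ defines a morphism $Q'^+\to Q^+$. The open subset $\widetilde\Sigma'$ is the preimage of $\widetilde\Sigma$, and it is the normalization of $\widetilde\Sigma\times_QQ'$. In particular $\Sigma'$ is a log cycle. We put $S'=\widetilde\Sigma'\times_{Q'}\cG'$.

\subsection{}
Let $V'=(h\pi)^{-1}(V)$. The pull-back of $\D(\iota_!\one)\boxtimes\iota_!\one$ to $V'\times V'$ maps to the object $\mathcal{H}$ of \ref{num:settrace}, by \eqref{eq:terminal}, and this map is invertible on the diagonal. Again by \eqref{eq:terminal}, the composite of the pull-back of $\coev_{\iota_!\one}$ with this map is determined by its restriction to $Y'^\circ\times Y'^\circ$, where it is the class of $\Sigma'^\circ$. By the functorialities in \ref{num:theta},
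\[
\pi^*h^*b(u,\coev_{\iota_!\one})=b(u',[\Sigma'^\circ]).
\]
Here $u'$ is the pull-back of $u$, which makes sense because the two maps $\Sigma'\to X$ agree. Proposition~\ref{prop:trace} and \eqref{eq:thetalog} now give
\begin{align}
\label{eq:upstairs}
\pi^*h^*b(u,\coev_{\iota_!\one})=z'_1(t'_u-\tr(u))
\end{align}
for a locally constant function $t'_u:S'\to\Lambda$. Let $\gamma$ be a path attached as in Proposition~\ref{prop:trace} to a point $s'$ of $S'$. Its two ends have the same image in $V$, so its image is a local loop $g$, and $t'_u(s')=\tr(gu)$ for all $u$.

\subsection{}
We descend \eqref{eq:upstairs} to $Y$. The map $\cG'\to\cG$ induced by $Q'\to Q$ is the composite of $(y',\lambda')\mapsto(\pi(y'),\lambda')$ with $[n]$. This gives a map $S'\to S_n$. We claim that it is open and surjective with connected fibres.

The morphism $Q'\to Q\times_YY'$, formed with the first projection, is smooth. Indeed, a point of a fibre amounts to the coordinates $v_i$ of the second point of $Y'$, so $Q'$ is open in a vector bundle over $Q\times_YY'$. Hence $\widetilde\Sigma'$ is the pull-back to $Q'$ of the normalization $\Sigma_1$ of $\widetilde\Sigma\times_YY'$. Since $\cG'\to\cG\times_YY'$ is a nilpotent immersion, $S'$ is homeomorphic to $\Sigma_1\times_{\widetilde\Sigma}S_n$. The morphism $\Sigma_1\to\widetilde\Sigma$ is surjective and equidimensional with regular target, hence universally open.

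It remains to see that its geometric fibres are connected. Let $Y^\flat\to\widetilde Y$ be the pull-back of the $n$-th power map of $\A^r$. Then $Y'$ is the quotient by $\Gm^r$ of an open subset of $Y^\flat\times\A^{Nr}$ which maps onto $Y^\flat$. So it suffices to treat the normalization $\Sigma^\flat$ of $\widetilde\Sigma\times_YY^\flat$. It is finite and generically a $\mu_n^r$-torsor over the normal scheme $\widetilde\Sigma\times_Y\widetilde Y$, so $\mu_n^r$ is transitive on the geometric fibres of this finite map. Thus each geometric fibre of $\Sigma^\flat\to\widetilde\Sigma$ is a single $\Gm^r$-orbit. This proves the claim.

It follows that $t'_u$ is the pull-back of a locally constant function $t_u$ on $S_n$. The morphism $Q'\to Q$ is flat, and smooth over $Y^\circ\times Y^\circ$. So the class of $\widetilde\Sigma'$ maps to the pull-back of the class of $\widetilde\Sigma$, and
\[
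z'_1(t'_u-\tr(u))=\pi^*z_n(t_u-\tr(u)).
\]
By \eqref{eq:upstairs} and Lemma~\ref{lm:root}, assertion (1) follows. For $g_s$ we may take the loop defined by any point $s'$ above $s$ and any path $\gamma$.

\subsection{}
We finish by choosing these paths. Let $y'$ and $z'$ be the images of $s'$ in $Y'$ and $\widetilde\Sigma'$, and put $\Theta'=Y'^\circ\times_{Y'}Y'_{(y')}$.

Let $p>1$ and let $s$, hence $s'$, lie above the unit section. A unit $\varphi$ on $\Theta'$ is a monomial in the equations of $D'$ times a unit on $Y'_{(y')}$. So $\sigma_2^*\varphi/\sigma_1^*\varphi$ is a unit on $\Sigma'_{(z')}$ with value $1$ at $z'$, and for $m$ prime to $p$ it has a unique $m$-th root with value $1$. Multiplication by these roots identifies the $m$-th roots of $\varphi$ at $\sigma_1(\eta)$ and at $\sigma_2(\eta)$. This is a path in the tame fundamental groupoid of $\Theta'$, and we lift it to a path $\gamma$.

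The two maps $\Sigma'\to X_0$ agree, since $\Sigma'$ is reduced and $X_0$ is radicial over $U$. If $\varphi$ comes from $X_0$, the ratio above is $1$, so the image of $\gamma$ fixes the roots of $\varphi$. Lemma~\ref{lm:wild} gives assertion (2).

Let $p=1$ and $s=(x,\zeta)$. A local equation of $D_i$ has the $n$-th root $t_i\phi_i^{1/n}$ on $\Theta'$. The ratio of its values at $\sigma_2(\eta)$ and $\sigma_1(\eta)$ is an $n$-th root of unity which specializes to $\zeta_i$, hence equals $\zeta_i$. The image of $\pi_1(\Theta')$ in $\widehat\Z(1)^I$ is $n\widehat\Z(1)^I$. So, with the appropriate sign in the identification with $\widehat\Z(1)^I$, the images of the paths $\gamma$ are exactly the elements above $\zeta$. This is assertion (3), and the proof is complete.\qed

\begin{thebibliography}{AGV22}

\bibitem[AS07]{AS}
A. Abbes, T. Saito,
\emph{The characteristic class and ramification of an $\ell$-adic \'etale sheaf}, Invent. Math. \textbf{168} (2007), 567--612.

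\bibitem[Abe22]{Abe}
T. Abe,
\emph{Ramification theory from homotopical point of view, I}, arXiv:2206.02401.

\bibitem[AK00]{AK}
D. Abramovich, K. Karu,
\emph{Weak semistable reduction in characteristic $0$}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[Alu06]{Alu}
P. Aluffi,
\emph{Limits of Chow groups, and a new construction of Chern-Schwartz-MacPherson classes}, Pure Appl. Math. Q. \textbf{2} (2006), 915--941.

\bibitem[AGV22]{AGV}
J. Ayoub, M. Gallauer, A. Vezzani,
\emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022), e61.

\bibitem[Azo22]{Azo}
R. Azouri,
\emph{Motivic characteristic classes for singular schemes}, arXiv:2208.14440.

\bibitem[CD15]{CD15}
D.-C. Cisinski, F. D\'eglise,
\emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume (2015), 145--194.

\bibitem[CD16]{CD16}
D.-C. Cisinski, F. D\'eglise,
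\emph{\'Etale motives}, Compos. Math. \textbf{152} (2016), 556--666.

\bibitem[dJ97]{dJ}
A. J. de Jong,
\emph{Families of curves and alterations}, Ann. Inst. Fourier \textbf{47} (1997), 599--621.

\bibitem[Ill81]{Ill}
L. Illusie,
\emph{Th\'eorie de Brauer et caract\'eristique d'Euler-Poincar\'e (d'apr\`es P. Deligne)}, Ast\'erisque \textbf{82--83} (1981), 161--172.

\bibitem[JSY22]{JSY}
F. Jin, P. Sun, E. Yang,
\emph{The limit and boundary characteristic classes in Borel-Moore motivic homology}, arXiv preprint, first version August 2022.

\bibitem[JY21]{JY}
F. Jin, E. Yang,
\emph{K\"unneth formulas for motives and additivity of traces}, Adv. Math. \textbf{376} (2021), 107446.

\bibitem[KS08]{KS}
K. Kato, T. Saito,
\emph{Ramification theory for varieties over a perfect field}, Ann. of Math. \textbf{168} (2008), 33--96.

\bibitem[LS91]{LS}
F. Loeser, C. Sabbah,
\emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. \textbf{66} (1991), 458--503.

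\bibitem[Mac74]{Mac}
R. MacPherson,
\emph{Chern classes for singular algebraic varieties}, Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem[May01]{May}
J. P. May,
\emph{The additivity of traces in triangulated categories}, Adv. Math. \textbf{163} (2001), 34--73.

\bibitem[MVW06]{MVW}
C. Mazza, V. Voevodsky, C. Weibel,
\emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. \textbf{2}, Amer. Math. Soc., 2006.

\bibitem[Mol16]{Mol}
S. Molcho,
\emph{Universal stacky semistable reduction}, arXiv:1601.00302.

\bibitem[Ols16]{Ols}
M. Olsson,
\emph{Motivic cohomology, localized Chern classes, and local terms}, Manuscripta Math. \textbf{149} (2016), 1--43.

\bibitem[Par24]{Par}
D. Park,
\emph{Log motivic nearby cycles}, arXiv:2405.14083.

\bibitem[Sai93]{Sai}
T. Saito,
\emph{$\epsilon$-factor of a tamely ramified sheaf on a variety}, Invent. Math. \textbf{113} (1993), 389--417.

\bibitem[SXY26]{SXY}
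T. Saito, J. Xiong, E. Yang,
\emph{Singular supports, characteristic cycles, and microlocalization of constructible sheaves}, arXiv:2609.06625.

\bibitem[Tem17]{Tem}
M. Temkin,
\emph{Tame distillation and desingularization by $p$-alterations}, Ann. of Math. \textbf{186} (2017), 97--126.

\bibitem[Tot99]{Tot}
B. Totaro,
\emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67} (1999), 249--281.

\bibitem[Tsu11]{Tsu}
T. Tsushima,
\emph{On localizations of the characteristic classes of $\ell$-adic sheaves and conductor formula in characteristic $p>0$}, Math. Z. \textbf{269} (2011), 411--447.

\bibitem[YZ25]{YZ}
E. Yang, Y. Zhao,
\emph{Cohomological Milnor formula and Saito's conjecture on characteristic classes}, Invent. Math. \textbf{240} (2025), 123--191.

\end{thebibliography}
\end{document}
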